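\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand*{\bra}{\langle}
\newcommand*{\ket}{\rangle}
\newcommand*{\F}{\mathcal{F}}
\newcommand*{\G}{\mathcal{G}}
\newcommand*{\tr}{\triangleright}
\newcommand*{\tl}{\triangleleft}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Duality for bornological quantum groups]{A short proof of Pontrjagin duality for bornological quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Voigt's theorem that the dual of a bornological quantum group is a bornological quantum group and that the double dual is canonically isomorphic to the original one. The proof starts from the axioms. Its main ingredient is a hexagon identity for the four Galois maps, which produces the antipode, together with its inverse, as a composition of three of them. The structure of the dual is then obtained by transposing identities between Galois maps.
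\end{abstract}

\maketitle

\section{Introduction}

Van Daele's algebraic quantum groups \cite{vD1}, \cite{vD2} form a class of possibly nonunital Hopf algebras with integrals which is closed under duality. Voigt \cite{Voigt} enlarged this class by passing to bornological vector spaces, so that it includes, for example, the test functions on a Lie group under pointwise multiplication and under convolution. The central result of his theory is Pontrjagin duality \cite[Theorems 7.5 and 7.6]{Voigt}. If $H$ is a bornological quantum group with Haar functional $\phi$, then the functionals $\phi(\,\cdot\,x)$ for $x\in H$ form a bornological quantum group $\hat H$, and evaluation identifies $H$ with the dual of $\hat H$. We give a new proof of this result under the same hypotheses.

The proof in \cite{Voigt} has several long stages. The antipode is first constructed with values in the multiplier algebra, and is then shown to preserve $H$ and to be invertible. Next the four Fourier transforms attached to the left and right Haar functionals are compared. The dual algebra is shown to be essential by proving that the regular comodule is projective. Finally, the dual comultiplication is reconstructed from four operators, for which ten identities have to be verified.

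Parts of this programme have since been treated in other ways. B\"ohm and Lack \cite{BL} construct the antipode in monoidal categories, including that of bornological vector spaces, again by way of a multiplier-valued map. Delvaux and Van Daele \cite{DvD} give a streamlined proof of duality for algebraic quantum hypergroups, and Van Daele and Wang \cite{vDW} treat a bornological version. In the hypergroup approach the counit and the invertible antipode belong to the axioms, so for a quantum group they still have to be constructed. Recent accounts of the algebraic case are \cite{vD3} and \cite{vD4}. In the work of Rivet and Yuncken \cite{RY} the bornological duality theorem is quoted from \cite{Voigt}.

Our proof rests on three observations. Firstly, the Galois maps satisfy the hexagon identity
\[
\rho_l^{23}\gamma_l^{12}\gamma_r^{23}=\gamma_r^{12}\rho_r^{23}\rho_l^{12},
\]
which forces $\gamma_r^{-1}\gamma_l\rho_l^{-1}$ to have the form $\id\otimes S$. We take this as the definition of the antipode $S$. It is thus a bornological automorphism of $H$ from the outset, and its properties follow by applying functionals to one leg. Secondly, one convolution formula gives both the comparison of the four Fourier transforms and the Fourier inversion formula. Thirdly, the inverse of a Galois map splits the multiplication as a module map. This shows at once that the dual algebra and its comultiplication are essential. None of the ten identities has to be checked separately, because the dual comultiplication is defined directly as the transpose of the multiplication.

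Several ingredients come from earlier work. The relations \eqref{antipode} are known as consequences of the existence of an antipode, see \cite[Section 4]{Voigt} and \cite{TvD}. We have not seen them derived from the hexagon identity and used to construct it. The argument for the counit is Van Daele's \cite{vD1}. So are formula \eqref{strong} and the idea of comparing Fourier transforms by applying a left and a right integral to the same coproduct \cite{vD2}. The use of the pentagon equation goes back to the theory of multiplicative unitaries \cite{BS}, and the way we extract multiplicativity from it appears in \cite{BL}. Lemma \ref{separation} is a variant of the lemmas on the approximation property in \cite{Voigt}. Everything we need about quantum groups is proved below.

The paper is arranged as follows. Section \ref{secborn} contains conventions and two lemmas on bornological spaces and algebras. In section \ref{secgalois} we recall the axioms and derive four identities for the Galois maps. The counit and the antipode are constructed in section \ref{secantipode}, and the space $\hat H$ in section \ref{secfourier}. In section \ref{secdual} we make $\hat H$ a quantum group and prove the duality theorem.

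\section{Bornological vector spaces and algebras}\label{secborn}

In this section we fix our conventions and prove two elementary lemmas. For background we refer to \cite{Meyer1}, \cite{Meyer2}.

Bornological vector spaces are complex, convex and complete. Linear maps and functionals are always bounded, and isomorphisms have bounded inverses. We write $V'$ for the dual of $V$, $\otimes$ for the completed bornological tensor product and $\tau$ for the flip. Superscripts indicate the legs on which a map acts. By the universal property of $\otimes$, identities between linear maps on tensor products may be checked on elementary tensors.

A small completant disk $D\subset V$ spans a Banach space $\bra D\ket$. A subset of $V$ is \emph{compact} if it is compact in some $\bra D\ket$. The space $V$ has the \emph{approximation property} if for each compact disk $Q$ there are operators $f_n$ on $V$, each a finite sum of maps $v\mapsto\theta(v)v_0$ with $\theta\in V'$, which converge to the identity in $\Hom(\bra Q\ket,V)$. That is, $(f_n-\id)(Q)\subset\varepsilon_nD$ for a small disk $D$ and a null sequence $(\varepsilon_n)$.

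\begin{lemma}\label{separation}
Let $V$ have the approximation property, and let $A\subset V'$ and $B\subset W'$ separate points. Then the functionals $\alpha\otimes\beta$ with $\alpha\in A$ and $\beta\in B$ separate the points of $V\otimes W$.
\end{lemma}
\begin{proof}
Suppose they all vanish on $X$. Then $(\id\otimes\beta)(X)=0$ for all $\beta\in B$. Hence $(\theta\otimes\id)(X)=0$ for all $\theta\in V'$, and so $(f\otimes\id)(X)=0$ for all finite rank operators $f$ as above.

By the construction of $V\otimes W$, the element $X$ comes from the completed projective tensor product of Banach spaces $\bra D\ket\subset V$ and $\bra E\ket\subset W$. Grothendieck's description of the elements of this product \cite{Gro} gives $X=\sum\lambda_iv_i\otimes w_i$ with $\sum|\lambda_i|\le1$, $v_i\to0$ in $\bra D\ket$ and $w_i\in E$. The closed disked hull $Q$ of the $v_i$ is compact. Choosing $f_n$ for this disk, we get $X=\lim(f_n\otimes\id)(X)=0$.
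\end{proof}

Let $K$ be a bornological algebra with multiplication $\mu$. A \emph{multiplier} $m$ is a pair of linear maps $x\mapsto mx$ and $x\mapsto xm$ on $K$ with $m(xy)=(mx)y$, $(xy)m=x(ym)$ and $(xm)y=x(my)$. Multipliers form a bornological algebra $M(K)$. A functional $\theta$ is \emph{faithful} if the bilinear form $\theta(xy)$ is nondegenerate in both variables. If $K$ has the approximation property and $\theta$ is faithful, then $\theta^{\otimes n}$ is faithful on $K^{\otimes n}$ by lemma \ref{separation} and induction. In this case $K^{\otimes n}$ embeds into $M(K^{\otimes n})$, and a multiplier is determined by its action on either side.

For a left $K$-module $V$ with action $\lambda$, let $K\otimes_KV$ be the cokernel of $\mu\otimes\id-\id\otimes\lambda$. The module is \emph{essential} if $\lambda$ induces an isomorphism $K\otimes_KV\cong V$, and likewise for right modules. The algebra $K$ is essential if it is an essential module over itself. A homomorphism $K\to M(L)$ is essential if it makes $L$ an essential left and right $K$-module.

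\begin{lemma}\label{essential}
Suppose that $\mu$ has a linear right inverse $s$ with $s(xy)=s(x)(1\otimes y)$. Then $K$ is essential. Moreover $K\otimes K$ is essential as a left module through its first factor and as a right module through its second factor.
\end{lemma}
\begin{proof}
For $d=\mu\otimes\id-\id\otimes\mu$ we have $d(s(x)\otimes y)=x\otimes y-s(xy)$. Thus
\[
\mu d=0,\qquad\mu s=\id,\qquad s\mu+d(s\otimes\id)=\id,
\]
which shows that $\mu$ is a cokernel of $d$. These equations persist after tensoring with $\id_K$ on either side.
\end{proof}

\section{Galois maps}\label{secgalois}

In this section we recall the definition of a bornological quantum group from \cite{Voigt} and record the identities on which the proof is based.

Let $H\neq0$ be an essential bornological algebra with the approximation property and a faithful functional, and let $\Delta:H\to M(H\otimes H)$ be an essential homomorphism. Its \emph{Galois maps} are
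\begin{align*}
\gamma_l(x\otimes y)&=\Delta(x)(y\otimes1),&\gamma_r(x\otimes y)&=\Delta(x)(1\otimes y),\\
\rho_l(x\otimes y)&=(x\otimes1)\Delta(y),&\rho_r(x\otimes y)&=(1\otimes x)\Delta(y).
\end{align*}
Assume that they are automorphisms of the bornological vector space $H\otimes H$. One calls $\Delta$ \emph{coassociative} if $(\Delta\otimes\id)\Delta=(\id\otimes\Delta)\Delta$, and we then write $\Delta^{(2)}$ for this map. Here $\Delta\otimes\id$ and $\id\otimes\Delta$ are extended as usual to homomorphisms $M(H^{\otimes2})\to M(H^{\otimes3})$. Explicitly,
\[
(\Delta\otimes\id)(X)\,\gamma_r^{12}(Z)=\gamma_r^{12}(X^{13}Z),\qquad
\rho_l^{12}(Z)\,(\Delta\otimes\id)(X)=\rho_l^{12}(ZX^{23})
\]
for $Z\in H^{\otimes3}$, and symmetrically for $\id\otimes\Delta$.

For $\omega\in H'$ and $x\in H$, the \emph{slices} $\omega\tr x=(\id\otimes\omega)\Delta(x)$ and $x\tl\omega=(\omega\otimes\id)\Delta(x)$ are the multipliers of $H$ defined by
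\begin{equation}\label{slices}
\begin{aligned}
(\omega\tr x)y&=(\id\otimes\omega)\gamma_l(x\otimes y),&\quad y(\omega\tr x)&=(\id\otimes\omega)\rho_l(y\otimes x),\\
(x\tl\omega)y&=(\omega\otimes\id)\gamma_r(x\otimes y),&\quad y(x\tl\omega)&=(\omega\otimes\id)\rho_r(y\otimes x).
\end{aligned}
\end{equation}
A functional $\phi$ is \emph{left invariant} if $\phi\tr x=\phi(x)1$ for all $x$, that is, if
\begin{equation}\label{invariance}
(\id\otimes\phi)\gamma_l=\phi\otimes\id,\qquad(\id\otimes\phi)\rho_l=\id\otimes\phi.
\end{equation}
A functional $\psi$ is \emph{right invariant} if $x\tl\psi=\psi(x)1$ for all $x$, or equivalently if $(\psi\otimes\id)\gamma_r=\psi\otimes\id$.

\begin{definition}
A pair $(H,\Delta)$ as above is a bornological quantum group if $\Delta$ is coassociative and there is a faithful left invariant functional. An isomorphism of bornological quantum groups is an algebra isomorphism $P$ with $(P\otimes P)\Delta=\Delta P$.
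\end{definition}

From now on $H$ is a bornological quantum group and $\phi$ is a faithful left invariant functional. We call a functional \emph{reduced} if it has the form $\theta(\,\cdot\,y)$ or $\theta(y\,\cdot\,)$ with $\theta\in H'$ and $y\in H$. Slices by reduced functionals lie in $H$. Indeed,
\begin{equation}\label{reduced}
\begin{aligned}
\theta(\,\cdot\,y)\tr x&=(\id\otimes\theta)\gamma_r(x\otimes y),&\quad\theta(y\,\cdot\,)\tr x&=(\id\otimes\theta)\rho_r(y\otimes x),\\
x\tl\theta(\,\cdot\,y)&=(\theta\otimes\id)\gamma_l(x\otimes y),&\quad x\tl\theta(y\,\cdot\,)&=(\theta\otimes\id)\rho_l(y\otimes x),
\end{aligned}
\end{equation}
as one sees by multiplying with an element of $H$ and using \eqref{slices}. The \emph{convolution} $\omega\eta\in H'$ of two reduced functionals is defined by
\begin{equation}\label{convolution}
(\omega\eta)(x)=\omega(\eta\tr x)=\eta(x\tl\omega).
\end{equation}
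The two expressions agree by \eqref{reduced}. For instance, if $\omega=\theta(y\,\cdot\,)$ and $\eta=\theta'(\,\cdot\,z)$, both are equal to $(\theta\otimes\theta')((y\otimes1)\Delta(x)(1\otimes z))$.

Reversing the multiplication gives a bornological quantum group $H^{op}$ with the same slices, convolution and invariant functionals. Its Galois maps $\gamma_l,\gamma_r,\rho_l,\rho_r$ are
\[
\rho_l\tau,\quad\rho_r\tau,\quad\gamma_l\tau,\quad\gamma_r\tau.
\]
Replacing $\Delta$ by $\tau\Delta$ gives $H^{cop}$, whose Galois maps are $\tau\gamma_r,\tau\gamma_l,\tau\rho_r,\tau\rho_l$. This reverses the convolution and exchanges left and right invariance. So $H^{cop}$ is a bornological quantum group as soon as $H$ has a faithful right invariant functional.

\begin{lemma}\label{identities}
On $H^{\otimes3}$ we have
\begin{align}
\gamma_r^{12}\rho_l^{23}&=\rho_l^{23}\gamma_r^{12},\label{assoc}\\
\rho_l^{12}\gamma_r^{23}&=\gamma_r^{23}\rho_l^{12},\label{coassoc}\\
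\rho_l^{23}\gamma_l^{12}\gamma_r^{23}&=\gamma_r^{12}\rho_r^{23}\rho_l^{12},\label{hexagon}\\
\rho_l^{23}\rho_l^{13}\rho_l^{12}&=\rho_l^{12}\rho_l^{23}.\label{pentagon}
\end{align}
If $\Delta$ is not assumed to be coassociative, then \eqref{coassoc} implies that it is.
\end{lemma}
\begin{proof}
Both sides of \eqref{assoc} send $x\otimes y\otimes z$ to $(\Delta(x)\otimes1)(1\otimes y\otimes1)(1\otimes\Delta(z))$. For the other identities we use the formulas
\begin{align*}
\rho_l^{12}(x\otimes Y)&=(x\otimes1\otimes1)\,(\Delta\otimes\id)(Y),\\
\gamma_r^{23}(Y\otimes z)&=(\id\otimes\Delta)(Y)\,(1\otimes1\otimes z),\\
\rho_l^{23}\gamma_l^{12}(x\otimes Y)&=(\Delta(x)\otimes1)\,(\id\otimes\Delta)(Y),\\
\gamma_r^{12}\rho_r^{23}(Y\otimes z)&=(\Delta\otimes\id)(Y)\,(1\otimes\Delta(z)),\\
\rho_l^{23}\rho_l^{13}(Y\otimes z)&=(Y\otimes1)\,(\id\otimes\Delta)\Delta(z)
\end{align*}
for $Y\in H\otimes H$, which follow from the definitions when $Y$ is an elementary tensor.

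By the first two formulas, the two sides of \eqref{coassoc} send $x\otimes y\otimes z$ to the products $(x\otimes1\otimes1)\,m\,(1\otimes1\otimes z)$ with $m=(\Delta\otimes\id)\Delta(y)$ and $m=(\id\otimes\Delta)\Delta(y)$, respectively. As the product of $H^{\otimes3}$ is nondegenerate, \eqref{coassoc} is equivalent to coassociativity. By the third and fourth formulas, both sides of \eqref{hexagon} send $x\otimes y\otimes z$ to
\[
(\Delta(x)\otimes1)\,\Delta^{(2)}(y)\,(1\otimes\Delta(z)).
\]
By the fifth and first, both sides of \eqref{pentagon} send it to $(x\otimes1\otimes1)(\Delta(y)\otimes1)\Delta^{(2)}(z)$.
\end{proof}

\section{The counit and the antipode}\label{secantipode}

In this section we obtain the counit from \eqref{coassoc} and the antipode from the hexagon identity \eqref{hexagon}. Both constructions use the following remark.

\begin{lemma}\label{middle}
Let $T_1:H\otimes H\to H\otimes V$ and $T_2:H\otimes H\to V\otimes H$ be linear maps with $T_1\otimes\id=\id\otimes T_2$. Then $T_1=\id\otimes U$ and $T_2=U\otimes\id$ for a unique linear map $U:H\to V$.
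\end{lemma}
\begin{proof}
Take $h$ with $\phi(h)=1$. We are forced to put $U(y)=(\phi\otimes\id)T_1(h\otimes y)$. Evaluating the hypothesis on $h\otimes y\otimes z$ and applying $\phi$ to the first leg gives $T_2=U\otimes\id$. Evaluating it on $x\otimes y\otimes h$ and applying $\phi$ to the last leg then gives $T_1=\id\otimes U$.
\end{proof}

\begin{prop}\label{propcounit}
There is a nonzero homomorphism $\epsilon:H\to\mathbb C$ such that $\epsilon\tr x=x=x\tl\epsilon$ for all $x\in H$.
\end{prop}
\begin{proof}
We have $(\mu\otimes\id)\gamma_r^{23}=(\id\otimes\mu)\rho_l^{12}$, since both sides send $x\otimes y\otimes z$ to $(x\otimes1)\Delta(y)(1\otimes z)$. Composing on the right with the inverse of \eqref{coassoc} gives $\mu\rho_l^{-1}\otimes\id=\id\otimes\mu\gamma_r^{-1}$. Lemma \ref{middle} with $V=\mathbb C$ yields $\epsilon\in H'$ with
\[
(\id\otimes\epsilon)\rho_l=\mu=(\epsilon\otimes\id)\gamma_r.
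\]
By \eqref{slices} this means $\epsilon\tr x=x=x\tl\epsilon$. In particular $\epsilon\ne0$.

Put $E=\epsilon\otimes\id$. The equation $E(\Delta(x)Y)=xE(Y)$ holds for $Y=\gamma_r(y\otimes z)$, where both sides are $xyz$, and hence for all $Y$. Taking $Y=y\otimes z$ shows that $E(X(y\otimes1))=\epsilon(y)E(X)$ for $X=\gamma_r(x\otimes z)$, and hence for all $X$. Thus $\epsilon$ is multiplicative.
\end{proof}

Since $\epsilon(\,\cdot\,y)=\epsilon(y)\epsilon=\epsilon(y\,\cdot\,)$, the counit $\epsilon$ is reduced, and \eqref{slices} and \eqref{reduced} give
\begin{equation}\label{counit}
(\epsilon\otimes\id)\rho_r=\mu=(\id\otimes\epsilon)\rho_l,\qquad
(\id\otimes\epsilon)\rho_r=\epsilon\otimes\id,\qquad
(\epsilon\otimes\id)\gamma_l=\id\otimes\epsilon.
\end{equation}

\begin{prop}\label{propantipode}
There is a unique automorphism $S$ of the bornological vector space $H$ such that
\begin{equation}\label{antipode}
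\gamma_l=\gamma_r(\id\otimes S)\rho_l,\qquad\rho_r=\rho_l(S\otimes\id)\gamma_r.
\end{equation}
It satisfies
\begin{equation}\label{strong}
S(\id\otimes\phi)\gamma_r=(\id\otimes\phi)\rho_r
\end{equation}
and $S(xy)=S(y)S(x)$, and $\phi\circ S$ is a faithful right invariant functional.
\end{prop}
\begin{proof}
Multiply \eqref{hexagon} on the left by the inverse of \eqref{assoc} and on the right by the inverse of \eqref{coassoc}. The result is
\[
\gamma_r^{-1}\gamma_l\rho_l^{-1}\otimes\id=\id\otimes\rho_l^{-1}\rho_r\gamma_r^{-1}.
\]
Lemma \ref{middle} gives $S$ with \eqref{antipode}, and applied to the inverse operators it gives $S^{-1}$. Applying $\id\otimes\phi$ to the second formula in \eqref{antipode} and using \eqref{invariance}, we get \eqref{strong}.

Let $S^{op}$ be the corresponding map for $H^{op}$. Equation \eqref{strong} for $H^{op}$ says that $S^{op}(\id\otimes\phi)\rho_r=(\id\otimes\phi)\gamma_r$. As $(\id\otimes\phi)\gamma_r$ is surjective, $S^{op}=S^{-1}$. The first formula in \eqref{antipode} for $H^{op}$ therefore reads $\rho_l=\rho_r\tau(\id\otimes S^{-1})\gamma_l$. Substituting this into the two formulas \eqref{antipode} and cancelling $\gamma_l$ and $\rho_r$, respectively, gives
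\begin{equation}\label{inverses}
(\id\otimes S)\rho_r\tau=\gamma_r^{-1}(\id\otimes S),\qquad
\gamma_l(S\otimes\id)\gamma_r=(\id\otimes S)\tau.
\end{equation}

Applying $\id\otimes\epsilon$ to the second formula in \eqref{antipode} and using \eqref{counit}, we find $\epsilon\otimes\id=\mu(S\otimes\id)\gamma_r$. Hence applying $\epsilon\otimes\id$ to the first formula in \eqref{inverses} gives $S\mu\tau=\mu(S\otimes S)$. So $S$ reverses products, and consequently $\psi=\phi\circ S$ is faithful. Finally, applying $\id\otimes\phi$ to the second formula in \eqref{inverses} gives $(\psi\otimes\id)\gamma_r=\psi\otimes\id$.
\end{proof}

In particular $H^{cop}$ and $H^{opcop}=(H^{op})^{cop}$ are bornological quantum groups.

\section{Fourier transforms}\label{secfourier}

In this section we define the space $\hat H$ and show that the transposed Galois maps preserve its tensor square. Let $\psi$ be any faithful right invariant functional. The four \emph{Fourier transforms} are the injective linear maps $H\to H'$ given by
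\[
\F_l(x)=\phi(\,\cdot\,x),\qquad\F_r(x)=\phi(x\,\cdot\,),\qquad
\G_l(x)=\psi(\,\cdot\,x),\qquad\G_r(x)=\psi(x\,\cdot\,).
\]

\begin{lemma}\label{lemconv}
If $\omega$ is reduced, then so is $\omega\circ S^{-1}$, and for all $y\in H$
\begin{equation}\label{key}
\omega\,\F_l(y)=\F_l\bigl(y\tl(\omega\circ S^{-1})\bigr).
\end{equation}
\end{lemma}
\begin{proof}
As $S$ reverses products, composition with $S^{-1}$ takes $\theta(\,\cdot\,z)$ to $\theta'(S(z)\,\cdot\,)$ and $\theta(z\,\cdot\,)$ to $\theta'(\,\cdot\,S(z))$, where $\theta'=\theta\circ S^{-1}$. By \eqref{reduced}, equation \eqref{strong} says that $S(\F_l(y)\tr x)=\F_r(x)\tr y$. Hence by \eqref{convolution}
\[
(\omega\,\F_l(y))(x)=\omega(\F_l(y)\tr x)=(\omega\circ S^{-1})(\F_r(x)\tr y)
=\phi\bigl(x\,(y\tl(\omega\circ S^{-1}))\bigr).\qedhere
\]
\end{proof}

\begin{prop}\label{four}
The maps $\F_l,\F_r,\G_l,\G_r$ have the same image, and any two of them differ by an automorphism of the bornological vector space $H$.
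\end{prop}
\begin{proof}
Let $\F\in\{\F_l,\F_r\}$ and $\G\in\{\G_l,\G_r\}$, and define $\Pi:H\otimes H\to H'$ by $\Pi(x\otimes y)=\G(x)\F(y)$. We claim that $\Pi=\F u$ for a linear map $u:H\otimes H\to H$ which has a linear right inverse $u'$. Passing to $H^{op}$ if necessary, we may assume $\F=\F_l$. Put $\theta=\psi\circ S^{-1}$. By \eqref{key} and \eqref{reduced} we can take
\[
u(x\otimes y)=
\begin{cases}
(\theta\otimes\id)\rho_l(S(x)\otimes y)&\text{if }\G=\G_l,\\
(\theta\otimes\id)\gamma_l(y\otimes S(x))&\text{if }\G=\G_r.
\end{cases}
\]
In both cases $u$ is an automorphism of $H\otimes H$ followed by $\theta\otimes\id$. Since $\theta\ne0$, the claim follows.

In $H^{cop}$ the roles of $\phi$ and $\psi$ are exchanged and the convolution is reversed. So the claim for $H^{cop}$ gives $\Pi=\G v$, where $v$ has a linear right inverse $v'$. Thus $\F=\G vu'$ and $\G=\F uv'$. By the injectivity of $\F$ and $\G$, the maps $vu'$ and $uv'$ are inverse to each other.
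\end{proof}

We let $\hat H\subset H'$ be the common image, with the bornology transported from $H$ by any of the four maps. It has the approximation property. Since $\phi$ and $\psi$ can be varied separately, the bornological vector space $\hat H$ depends on neither of them. It is also the same for $H$, $H^{op}$, $H^{cop}$ and $H^{opcop}$.

The pairing $\bra\,\cdot\,,\cdot\,\ket$ between $H^{\otimes n}$ and $\hat H^{\otimes n}$ is nondegenerate, because $\F_l^{\otimes n}$ turns it into the form $\phi^{\otimes n}(XY)$. We regard $\hat H^{\otimes n}$ as a subspace of $(H^{\otimes n})'$, and we define functionals on $\hat H$ by
\[
\hat\epsilon=\phi\circ\F_l^{-1},\qquad\hat\psi=\epsilon\circ\F_l^{-1}.
\]

\begin{prop}\label{transposes}
The transposed maps
\[
\hat\gamma_l=\gamma_l^t,\qquad\hat\gamma_r=\rho_l^t,\qquad\hat\rho_l=\gamma_r^t,\qquad\hat\rho_r=\rho_r^t
\]
restrict to automorphisms of $\hat H\otimes\hat H$. Convolution defines a linear map $\hat\mu:\hat H\otimes\hat H\to\hat H$, and we have
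\begin{equation}\label{dualrelations}
(\hat\epsilon\otimes\id)\hat\gamma_r=\hat\mu,\qquad(\hat\psi\otimes\id)\hat\gamma_r=\hat\psi\otimes\id.
\end{equation}
\end{prop}
\begin{proof}
For $x\in M(H)$ and $y,a,b\in H$, left invariance gives
\[
(\phi\otimes\phi)\bigl((x\otimes1)\Delta(y)\gamma_l(a\otimes b)\bigr)
=\phi\bigl(x\,(\id\otimes\phi)\gamma_l(ya\otimes b)\bigr)=\phi(xb)\phi(ya).
\]
Put $F=\F_l\otimes\F_l$. The cases $x\in H$ and $x=1$ say, respectively, that
\begin{equation}\label{parseval}
\hat\gamma_rF\gamma_l=F\tau,\qquad\hat\mu F\gamma_l=\F_l\otimes\phi,
\end{equation}
where at first $\hat\mu$ takes values in $H'$. Now $F\gamma_l$ and $F\tau$ are isomorphisms onto $\hat H\otimes\hat H$. Hence $\hat\gamma_r$ is an automorphism of this space and $\hat\mu$ maps it boundedly to $\hat H$. After composition with $F\gamma_l$, the equations \eqref{dualrelations} become
\[
(\phi\otimes\F_l)\tau=\F_l\otimes\phi,\qquad(\epsilon\otimes\F_l)\tau=\F_l(\epsilon\otimes\id)\gamma_l.
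\]
The first is trivial and the second follows from \eqref{counit}.

Finally, the map $\rho_l$ for $H^{op}$, $H^{cop}$ and $H^{opcop}$ is $\gamma_l\tau$, $\tau\rho_r$ and $\tau\gamma_r\tau$, respectively. These quantum groups have the same space $\hat H$, so the result for $\rho_l^t$ covers the other three transposes.
\end{proof}

\section{The dual quantum group and Pontrjagin duality}\label{secdual}

In this section we verify the axioms for $\hat H$ and identify its dual.

We begin with the multiplication. Let $\omega=\F_r(a)$ and $\eta=\F_l(b)$ be arbitrary elements of $\hat H$. Evaluating \eqref{coassoc} on $a\otimes x\otimes b$ and applying $\phi$ to the outer legs gives $(\eta\tr x)\tl\omega=\eta\tr(x\tl\omega)$. By \eqref{convolution}, applying $\zeta\in\hat H$ to this equation gives $(\omega\zeta)\eta=\omega(\zeta\eta)$. So $\hat H$ is a bornological algebra. The operations $\tr$ and $\tl$ are transposed to right and left multiplication in $\hat H$, and therefore they make $H$ a bimodule over $\hat H$.

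Applying $\hat\psi$ to \eqref{key} and using \eqref{convolution} and proposition \ref{propcounit}, we obtain the inversion formula
\begin{equation}\label{inversion}
\hat\psi(\omega\,\F_l(y))=\epsilon\bigl(y\tl(\omega\circ S^{-1})\bigr)=(\omega\circ S^{-1})(\epsilon\tr y)=\omega(S^{-1}(y))
\end{equation}
for $\omega\in\hat H$ and $y\in H$. In particular $\hat\psi$ is faithful.

We turn to the comultiplication. By transposition, $\hat H$ acts on $(H\otimes H)'$ from both sides in each leg. For instance,
\[
\bra x\otimes y,\xi(1\otimes\eta)\ket=\bra x\otimes(\eta\tr y),\xi\ket,\qquad
\bra x\otimes y,(1\otimes\eta)\xi\ket=\bra x\otimes(y\tl\eta),\xi\ket.
\]
These four actions commute and extend the multiplications on $\hat H\otimes\hat H$. Thus $(H\otimes H)'$ is a bimodule over $\hat H\otimes\hat H$. For $\omega\in\hat H$ we put
\[
\hat\Delta(\omega)=\omega\circ\mu\in(H\otimes H)'.
\]

\begin{prop}\label{comult}
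The functionals $\hat\Delta(\omega)$ act as multipliers of $\hat H\otimes\hat H$. The algebra $\hat H$ is essential, and $\hat\Delta:\hat H\to M(\hat H\otimes\hat H)$ is an essential coassociative homomorphism with Galois maps $\hat\gamma_l,\hat\gamma_r,\hat\rho_l,\hat\rho_r$.
\end{prop}
\begin{proof}
Write the four equations \eqref{slices} for $\eta\in\hat H$ and apply $\omega$ to them. This gives
\begin{equation}\label{dualgalois}
\begin{aligned}
\hat\Delta(\omega)(\eta\otimes1)&=\hat\gamma_l(\omega\otimes\eta),&\quad\hat\Delta(\omega)(1\otimes\eta)&=\hat\gamma_r(\omega\otimes\eta),\\
(\eta\otimes1)\hat\Delta(\omega)&=\hat\rho_l(\eta\otimes\omega),&\quad(1\otimes\eta)\hat\Delta(\omega)&=\hat\rho_r(\eta\otimes\omega).
\end{aligned}
\end{equation}
It follows that for $\Omega\in\hat H\otimes\hat H$
\[
\hat\Delta(\omega)\Omega=(\hat\mu\otimes\id)\hat\gamma_r^{13}(\omega\otimes\Omega),\qquad
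\Omega\hat\Delta(\omega)=(\id\otimes\hat\mu)\hat\rho_l^{13}(\Omega\otimes\omega).
\]
These elements lie in $\hat H\otimes\hat H$ and depend boundedly on $\omega$ and $\Omega$. By the bimodule axioms, $\hat\Delta$ therefore defines a linear map into $M(\hat H\otimes\hat H)$, and \eqref{dualgalois} identifies its Galois maps.

The transpose of \eqref{pentagon} is $\hat\gamma_r^{12}\hat\gamma_r^{13}\hat\gamma_r^{23}=\hat\gamma_r^{23}\hat\gamma_r^{12}$. Applying $\hat\epsilon$ to the first leg and using \eqref{dualrelations}, we get $(\hat\mu\otimes\id)\hat\gamma_r^{13}\hat\gamma_r^{23}=\hat\gamma_r(\hat\mu\otimes\id)$, that is,
\begin{equation}\label{intertwine}
\hat\Delta(\omega)\hat\gamma_r(\Omega)=\hat\gamma_r((\omega\otimes1)\Omega).
\end{equation}
Since $\hat\gamma_r$ is invertible, $\hat\Delta$ is a homomorphism. By \eqref{dualgalois} we then also have
\begin{equation}\label{intertwineright}
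\hat\rho_l(\Omega)\hat\Delta(\omega)=\hat\rho_l(\Omega(1\otimes\omega)).
\end{equation}

Choose $\kappa\in\hat H$ with $\hat\epsilon(\kappa)=1$ and put $s(\omega)=\hat\gamma_r^{-1}(\kappa\otimes\omega)$. Then $\hat\mu s=\id$ by \eqref{dualrelations}. By \eqref{dualgalois} the map $\hat\gamma_r$ commutes with right multiplication in the second leg, so $s(\omega\eta)=s(\omega)(1\otimes\eta)$. Lemma \ref{essential} shows that $\hat H$ is essential. By \eqref{intertwine} and \eqref{intertwineright}, the left and right module structures defined by $\hat\Delta$ are isomorphic to the two in that lemma. So $\hat\Delta$ is essential too.

Finally, the transpose of \eqref{assoc} is $\hat\gamma_r^{23}\hat\rho_l^{12}=\hat\rho_l^{12}\hat\gamma_r^{23}$. This is \eqref{coassoc} for $\hat\Delta$, so $\hat\Delta$ is coassociative by lemma \ref{identities}.
\end{proof}

By \eqref{dualrelations} and \eqref{inversion}, $\hat\psi$ is a faithful right invariant functional. The same constructions for $H^{op}$ produce the same algebra $\hat H$ with the comultiplication $\omega\mapsto\omega\circ\mu\tau$, which is $\tau\hat\Delta$. The functional $\hat\psi$ belonging to $H^{op}$ is therefore faithful and left invariant for $\hat\Delta$. All axioms are now verified.

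\begin{theorem}\label{dual}
Let $H$ be a bornological quantum group. Then $\hat H$, with the multiplication transposed to $\Delta$ and the comultiplication transposed to $\mu$, is a bornological quantum group.
\end{theorem}

This is the dual quantum group of \cite{Voigt}, where $\hat\mu$ and $\hat\gamma_r$ are defined by the formulas \eqref{parseval}. Its counit is $\hat\epsilon$ by \eqref{dualrelations}, and transposing \eqref{antipode} shows that its antipode is $\omega\mapsto\omega\circ S$.

\begin{theorem}\label{pontrjagin}
Let $H$ be a bornological quantum group. The evaluation map, given by $P(x)(\omega)=\omega(x)$, is an isomorphism of bornological quantum groups from $H$ onto the dual of $\hat H$.
\end{theorem}
\begin{proof}
Let $\hat\G_l$ be the Fourier transform $\eta\mapsto\hat\psi(\,\cdot\,\eta)$ of $\hat H$. Equation \eqref{inversion} says that $P=\hat\G_l\F_lS$. By proposition \ref{four} for $\hat H$, the map $P$ is an isomorphism of bornological vector spaces onto the dual of $\hat H$.

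Let $x,y\in H$ and $\omega,\eta\in\hat H$. The functional $\omega_y=\omega(\,\cdot\,y)$ lies in $\hat H$, since $\F_l(a)(\,\cdot\,y)=\F_l(ya)$. By \eqref{slices}, first for $\hat H$ and then for $H$, we have
\[
\bra x,(P(y)\tr\omega)\eta\ket=\bra x\otimes y,\hat\gamma_l(\omega\otimes\eta)\ket
=\omega((\eta\tr x)y)=\bra x,\omega_y\eta\ket.
\]
Hence $P(y)\tr\omega=\omega_y$, and so $(P(x)P(y))(\omega)=\omega_y(x)=P(xy)(\omega)$. Thus $P$ is an algebra isomorphism.

The Galois map $\gamma_r$ of the double dual is the transpose of $\hat\rho_l=\gamma_r^t$. So $P\otimes P$ intertwines the maps $\gamma_r$ of $H$ and of its double dual. Since $\gamma_r$ determines the comultiplication, $P$ preserves the comultiplications.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} S. Baaj and G. Skandalis, \emph{Unitaires multiplicatifs et dualit\'e pour les produits crois\'es de $C^*$-alg\`ebres}, Ann. Sci. \'Ecole Norm. Sup. (4) 26 (1993), 425--488.

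\bibitem{BL} G. B\"ohm and S. Lack, \emph{Multiplier Hopf monoids}, arXiv:1511.03806.

\bibitem{DvD} L. Delvaux and A. Van Daele, \emph{Algebraic quantum hypergroups}, Adv. Math. 226 (2011), 1134--1167.

\bibitem{Gro} A. Grothendieck, \emph{Produits tensoriels topologiques et espaces nucl\'eaires}, Mem. Amer. Math. Soc. 16 (1955).

\bibitem{Meyer1} R. Meyer, \emph{Analytic cyclic cohomology}, PhD thesis, M\"unster, 1999.

\bibitem{Meyer2} R. Meyer, \emph{Bornological versus topological analysis in metrizable spaces}, Contemp. Math. 363 (2004), 249--278.

\bibitem{RY} D. Rivet and R. Yuncken, \emph{Bornological quantum groups as locally compact quantum groups}, arXiv:2106.02386.

\bibitem{TvD} T. Timmermann and A. Van Daele, \emph{Multiplier Hopf algebroids. Basic theory and examples}, arXiv:1307.0769.

\bibitem{vD1} A. Van Daele, \emph{Multiplier Hopf algebras}, Trans. Amer. Math. Soc. 342 (1994), 917--932.

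\bibitem{vD2} A. Van Daele, \emph{An algebraic framework for group duality}, Adv. Math. 140 (1998), 323--366.

\bibitem{vD3} A. Van Daele, \emph{Algebraic quantum groups and duality I}, arXiv:2304.13448.

\bibitem{vD4} A. Van Daele, \emph{Reflections on the Larson--Sweedler theorem for (weak) multiplier Hopf algebras}, arXiv:2404.15046.

\bibitem{vDW} A. Van Daele and S. Wang, \emph{Pontryagin duality for bornological quantum hypergroups}, Manuscripta Math. 131 (2010), 247--263.

\bibitem{Voigt} C. Voigt, \emph{Bornological quantum groups}, Pacific J. Math. 235 (2008), 93--135. Numbering refers to arXiv:math/0511195.

\end{thebibliography}

\end{document}
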